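\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Complex structures on Gompf's small symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic sums, Kummer surfaces, Todorov surfaces, Torus bundles}

\begin{abstract}
Gompf used symplectic sums to construct simply connected four-manifolds with $b_2^+=3$ and $c_1^2=1,\ldots,5$. We prove that each of these five manifolds is diffeomorphic to a minimal complex surface of general type. For $c_1^2=1,2,3$ the surface is a Todorov surface, which we obtain from a double cover of a Kummer surface. For $c_1^2=4,5$ one summand is a torus bundle with infinite monodromy. We show that it can be replaced by a bundle with monodromy of order 6 without changing the sum, and that the new sum can be performed holomorphically.
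\end{abstract}
\maketitle

\section{Introduction}
Among the first applications of the symplectic sum in \cite{Go1} are five simply connected symplectic manifolds $X_d$, $d=1,\ldots,5$, with $c_1^2(X_d)=d$. The manifold $X_d$ is homeomorphic to $3\C\PP^2\#(19-d)\overline{\C\PP}{}^2$, and $X_1$ is the building block usually called $S_{1,1}$. All five are obtained by gluing rational surfaces either to a blown up four-torus or to a fiber sum of two Kodaira--Thurston manifolds.

The same topological manifolds also carry complex structures, since there exist simply connected minimal surfaces with $p_g=1$ and $K^2=d$. For small $d$ such surfaces were studied in connection with the Torelli problem, see \cite{Ca,To,Mo,CD}. Further examples were obtained by $\mathbb Q$-Gorenstein smoothing in \cite{PPS,RU1}. So neither the Chern numbers nor the fundamental group can decide the following question: \emph{does the smooth manifold $X_d$ admit a complex structure?} To our knowledge the answer was not known for any $d$. The same question for some more recent exotic manifolds with $b_2^+=3$ is left open in \cite{RU2}.

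We prove in Theorem \ref{thm: main} that the answer is positive for all five manifolds. The result concerns the smooth manifolds, and we make no claim that Gompf's symplectic forms are K\"ahler. The proof depends on the non rational summand.

If $d\leq 3$, we consider 2-divisible sets of disjoint curves on a Kummer surface, consisting of $d+8$ rational curves and a curve $C$ of genus $d+1$. The double covers branched on these sets give Todorov surfaces. When $C$ specializes to a suitable non reduced divisor, the cover breaks into a blown up Abelian surface and one or two rational surfaces. After some flops these are exactly Gompf's summands, see Section \ref{sec: Kummer}. For $d=1$ the closest earlier work is \cite{FPR}, where the Gorenstein stable degenerations of surfaces with $K^2=p_g=1$ are studied.

If $d=4,5$, the non rational summand is a torus bundle with monodromy group $SL_2(\Z)$, so it is not a holomorphic bundle of elliptic curves. In Section \ref{subsec: monodromy} we show that the sum does not determine this monodromy: vanishing discs in the rational summand allow one to reduce it to a cyclic group of order 6. The tool is the fishtail lemma of \cite{Go2}. A similar removal of Dehn twists, by Hurwitz moves, is used for twisted fiber sums in \cite{Yun}. In Section \ref{subsec: holomorphic} we construct a complex structure on the resulting manifold.

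\section{Preliminaries}
Here we collect the facts on normal sums that we need and we define the manifolds $X_d$. All manifolds are oriented and diffeomorphisms preserve the orientations.

\subsection{Normal sums and torus surgeries}
Let $F\subset M$ and $F'\subset M'$ be closed connected surfaces of the same genus in four-manifolds, with $F^2+F'^2=0$. A \emph{normal sum} $M\#_FM'$ is obtained by removing tubular neighborhoods and gluing the boundary circle bundles. The gluing map is a bundle map which covers a diffeomorphism $F\ra F'$ and reverses the orientation of the circles.

Let $\mathcal X\ra\Delta$ be a proper holomorphic map from a smooth threefold to a disc. If the central fiber is a reduced simple normal crossing divisor without triple points, then a nearby fiber is a normal sum of its components along the double curves, see \cite{Pe}. A $(-1)$-curve in one component which meets the double locus transversally in one point can be flopped. The flop contracts this curve, blows up the corresponding point of the adjacent component, and leaves the other fibers unchanged, see \cite{Ku}.

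\begin{proposition}[{\cite[Lemma 2.2]{Go2}}]\label{prop: fishtail}
Let $T\times D^2$ be a tubular neighborhood of a torus in a four-manifold $X$. Let $\ell\subset T\times\{pt\}\subset T\times\partial D^2$ be an essential simple closed curve. Assume that $\ell$ bounds an embedded disc in the exterior of $T\times D^2$ whose self intersection, relative to the framing given by $T\times\{pt\}$, is $\pm1$. Then regluing $T\times D^2$ by any power of the Dehn twist along $T\times\{pt\}$ in the direction $\ell$ gives a manifold diffeomorphic to $X$.
\end{proposition}

\subsection{The manifolds $X_d$}
We recall the building blocks of \cite{Go1}. In each rational one, $F$ is the strict transform of the given plane curve:
\begin{itemize}
\item $P_0$ is the blow up of $\PP^2$ in 8 points of a smooth cubic;
\item $P_1$ is the blow up of $\PP^2$ in the node and in 12 other points of a quartic with one node;
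\item $P_2$ is the blow up of $\PP^2$ in the nodes and in 4 other points of a sextic with 8 nodes.
\end{itemize}
So $g(F)=1$ and $F^2=1$ in $P_0$, while $g(F)=2$ and $F^2=0$ in $P_1$ and $P_2$.

The tori $T^2\times\{0\}$ and $\{0\}\times T^2$ meet once in $T^4$. Blowing up this point gives a manifold $Q_0$ with two disjoint tori of square $-1$. Smoothing it instead, and blowing up two points of the resulting surface, gives a manifold $Q_1$ with a genus 2 surface $F$ of square 0.

Let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be a standard system of simple closed curves on a genus 2 surface $F$. Let $\phi_1,\phi_2$ be diffeomorphisms of $T^2$ which are the identity near $0$. We denote by $Q(\phi_1,\phi_2)$ the bundle obtained from $F\times T^2$ by cutting along $\beta_j\times T^2$ and regluing by $\phi_j$, for $j=1,2$. We identify $F$ with the zero section. The pair $(Q(\phi_1,\phi_2),F)$ depends only on the classes of the $\phi_j$ in $SL_2(\Z)$. Let $\tau_1,\tau_2$ be the Dehn twists along curves $\ell_1,\ell_2\subset T^2\setminus\{0\}$ which meet once. Then $Q_2:=Q(\tau_1,\tau_2)$ is a fiber sum of two Kodaira--Thurston manifolds.

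\begin{definition}
The manifold $X_1$ is the normal sum of $Q_0$ with two copies of $P_0$, one along each torus. Moreover
$$X_2:=P_1\#_FQ_1,\quad X_3:=P_2\#_FQ_1,\quad X_4:=P_1\#_FQ_2,\quad X_5:=P_2\#_FQ_2.$$
\end{definition}
By \cite{Go1}, $X_d$ is simply connected and symplectic, with $b_2^+=3$ and $c_1^2=d$. Proposition \ref{prop: gluing} will show that the choice of the gluing maps is irrelevant.

\section{The main result and the rational summands}
In this section we state the main theorem. Then we give equations for the pairs $(P_i,F)$ and deduce two topological properties of these pairs.

\begin{theorem}\label{thm: main}
For every $d=1,\ldots,5$ the manifold $X_d$ is diffeomorphic to a minimal projective surface of general type with $p_g=1$, $q=0$ and $K^2=d$. If $d\leq3$, this surface can be chosen to be the minimal model of a double cover of a Kummer surface.
\end{theorem}
The theorem is the union of Proposition \ref{prop: Kummer} and Corollary \ref{cor: 45}.

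\subsection{Equations}
On the Hirzebruch surface $\F_2$ we use coordinates $(u_0:u_1)$ on the base and a fiber coordinate $t$ of weight 2, so that $t=\infty$ is the negative section. Let $a,b$ be binary forms such that $ab$ has simple roots. We consider the double cover of $\F_2$ given by
\begin{equation}\label{eq: R}
z^2=a(u)+b(u)t^m,\qquad (\deg a,\deg b,m)=(4,0,2),\ (6,2,2),\ (6,0,3).
\end{equation}
In the first two cases we call this surface $R_0$ and $R_1$. In the third case the negative section is a branch curve and its inverse image is a $(-1)$-curve. Contracting it we obtain a smooth sextic $R_2\subset\PP(1,1,2,3)$, which is a del Pezzo surface of degree 1. The curve $\Sigma:=\{t=0\}\subset R_i$ is smooth and $\Sigma^2=4$. Its genus $g$ is 1 if $i=0$ and 2 otherwise.

\begin{proposition}\label{prop: models}
The pair $(P_i,F)$ is diffeomorphic to the blow up of $(R_i,\Sigma)$ in 3 points of $\Sigma$ if $i=0$, and in 4 points of $\Sigma$ if $i=1,2$.
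\end{proposition}
\proof
The diffeomorphism type of such a pair does not change if the curve moves among the smooth members of its linear system, or if the blown up points move on the curve. If $i=2$, then $\Sigma\in|-2K_{R_2}|$, which is the system of plane sextics with 8 assigned double points. This proves the statement for $i=2$.

If $i=0,1$, then $R_i$ is a conic bundle with $4g$ singular fibers. Each of them consists of two $(-1)$-curves, both having intersection number 1 with $\Sigma$. Contracting one in each fiber we obtain a surface $\F_n$ and a smooth bisection $\Sigma'$ of square $4g+4$. Hence $\Sigma'$ has intersection number $g+1-n$ with a minimal section.

If $n\geq2$, one of the $4g$ centers does not lie on the minimal section, and contracting instead the other component of that fiber lowers $n$ by 1. If $n=0$, any such change gives $n=1$. So we can assume $n=1$. Then $\Sigma'$ belongs to the system of plane curves of degree $g+2$ with an assigned point of multiplicity $g$, and the statement follows.
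\endproof

\subsection{Gluing maps and vanishing discs}
\begin{proposition}\label{prop: gluing}
The diffeomorphism type of a normal sum $P_i\#_FM$ does not depend on the gluing map.
\end{proposition}
\proof
It suffices to show that every automorphism of the oriented normal bundle of $F$, covering a diffeomorphism of $F$, is isotopic to one induced by a diffeomorphism of $(P_i,F)$. We obtain these diffeomorphisms as monodromies of families of pairs.

First we braid the roots of $a$ inside a disc which contains no root of $b$, carrying the blown up points along and returning them to their initial position. The monodromy on the curve $z^2=a(u)$ contains the Dehn twists along a chain of $2g+1$ curves. For $g\leq2$ these generate the mapping class group.

It remains to consider the bundle automorphisms covering the identity, whose isotopy classes form the group $H^1(F,\Z)$. Let one of the blown up points run along a loop $\gamma\subset F$ avoiding the others. The strict transforms of $\Sigma$ form the trivial family $F\times S^1$. Their normal bundles form a line bundle on $F\times S^1$, whose first Chern class is a class pulled back from $F$ minus the Poincar\'e dual of the graph of $\gamma$. So the monodromy acts on the normal bundle by the Poincar\'e dual of $\pm\gamma$, and these classes generate $H^1(F,\Z)$.
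\endproof

\begin{proposition}\label{prop: discs}
Let $i=1,2$. There exist a non separating simple closed curve $\alpha\subset F$, a tubular neighborhood $F\times D^2\subset P_i$ and two points $\theta_1,\theta_2\in\partial D^2$ with the following property. The curves $\alpha\times\{\theta_k\}$ bound disjoint embedded discs in the exterior of $F\times D^2$, each of self intersection $-1$ relative to the product framing.
\end{proposition}
\proof
Choose $a$ with two very close roots, and choose the blown up points away from them. For a suitable local coordinate $w$ on the base, after absorbing an $m$-th root of $b$ in $t$, equation \eqref{eq: R} becomes $z^2+w^2=\varepsilon+t^m$ with $\varepsilon>0$ small. Here the function $t$ is a Lefschetz fibration with $m\geq2$ critical values, the roots of $t^m=-\varepsilon$.

Over the segment from $0$ to a critical value, the points with $z,w$ real form a Lefschetz thimble. Two such thimbles meet only in their common boundary $\alpha\subset F$, which is the non separating curve lying over the arc between the two close roots. Each has self intersection $-1$ relative to the fiber framing. Since $\alpha$ is non separating and $F^2=0$, the trivialization of the normal bundle given by $t$ near $\alpha$ extends to $F$.
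\endproof

\section{The cases $d=1,2,3$: double covers of Kummer surfaces}\label{sec: Kummer}
In this section we construct a double cover of a Kummer surface for each $d\leq3$, and we identify its minimal model with $X_d$ by a degeneration.

\subsection{The 2-divisible sets}
Let $(A,\Theta)$ be a principally polarized Abelian surface, with $\Theta$ symmetric. If $d=1$, we take $A$ to be a product of two elliptic curves and $\Theta$ the union of the two axes. If $d=2,3$, we take $\Theta$ smooth and $(A,\Theta)$ close to a product.

Let $\widehat A$ be the blow up of $A$ in its 2-torsion points. The map $\widehat A\ra Y:=Km(A)$ is a double cover branched on the sum $E$ of 16 disjoint rational curves. Let $D\subset Y$ be the image of the strict transform of $\Theta$, and let $E'$ be the sum of the components of $E$ which meet $D$. If $d=1$, then $D$ consists of two disjoint $(-2)$-curves and $E'$ has 7 components. Otherwise $D$ is a $(-2)$-curve and $E'$ has 6 components. We put $m=2$ if $d=1,2$ and $m=3$ if $d=3$, and
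$$C_0:=mD+E',\qquad N:=(m-2)D+E-E'.$$
Then $N$ is a sum of $d+8$ disjoint $(-2)$-curves, all orthogonal to $C_0$, and $C_0^2=2d$. The divisor $C_0+N=(2m-2)D+E$ is divisible by 2.

The system $|C_0|$ has no base points. If $d=2$, it gives the map onto the Kummer quartic. If $d=3$, then $C_0=H+D$, where $H$ is the hyperplane class of this quartic, so a base point would lie on $D$. But $C_0D=0$ and $h^1(H)=0$, so some section of $\mathcal O_Y(C_0)$ vanishes nowhere on $D$. If $d=1$, consider the natural map of degree 2 from $Y$ to $\PP^1\times\PP^1$. It factors through the blow up of the image of $0\in A$, and $C_0$ is the pull back of the class of the $(1,1)$-curves through that point.

Hence a general $C\in|C_0|$ is a smooth curve of genus $d+1$ disjoint from $N$. Let $S_d$ be obtained from the double cover of $Y$ branched on $C+N$ by contracting the $(-1)$-curves over $N$. By \cite[Theorem 3.1]{Ga}, $S_d$ is a minimal surface of general type with $K^2=d$ and $\chi=2$.

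\subsection{The degeneration}
\begin{proposition}\label{prop: Kummer}
For $d=1,2,3$ the surface $S_d$ is diffeomorphic to $X_d$.
\end{proposition}
\proof
{\bf The family of branch curves.} Let $s_0$ be an equation of $C_0$ and let $s_1$ be a general section of $\mathcal O_Y(C_0)$. Let $\lambda$ be the coordinate on a small disc $\Delta$ and let $\mathcal Y$ be the blow up of $Y\times\Delta$ along $D\times\{0\}$. Its central fiber is $Y\cup G$, where each component of $G$ is a copy of $\F_2$.

Let $\mathcal B\subset\mathcal Y$ be the strict transform of the divisor
$$\{s_0+\lambda^ms_1=0\}+N\times\Delta.$$
This divisor is divisible by 2 and has even multiplicity $2m-2$ along $D\times\{0\}$. So there is a double cover $\mathcal X\ra\mathcal Y$ branched on $\mathcal B$.

{\bf The central fiber has normal crossings.} Write $s_0=x^ma$, where $x$ and $a$ are equations of $D$ and $E'$, and put $b:=s_1|_D$. On each component of $D$ the product $a|_D\cdot b$ has simple zeros. The triple $(\deg a|_D,\deg b,m)$ is the $d$-th one listed in \eqref{eq: R}.

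In the fiber coordinates $(x:\lambda)$ of $G$, the curve $\mathcal B\cap G$ is given by
$$x^{m-2}(ax^m+b\lambda^m)=0.$$
It is smooth, and it meets $Y\cap G=\{\lambda=0\}$ transversally in the zeros of $a$. Moreover $\mathcal B\cap Y=E$. Thus, after shrinking $\Delta$, the divisor $\mathcal B$ is smooth and transversal to $Y$, to $G$ and to $Y\cap G$. So $\mathcal X$ is smooth, and its central fiber is the normal crossing union of $\widehat A$ and of the double cover of $G$.

{\bf The components.} Each component of $N$ gives a family of $(-1)$-curves in the fibers of $\mathcal X$, disjoint from the double locus. We contract these families. The general fiber becomes $S_d$. In the central fiber, $\widehat A$ becomes the blow up $A'$ of $A$ in the 2-torsion points lying on $\Theta$. Setting $t=\lambda/x$, we see that the other components are two copies of $R_0$ if $d=1$, the surface $R_1$ if $d=2$, and the surface $R_2$ if $d=3$. They are glued along their curves $\Sigma$ to the strict transform of $\Theta$.

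{\bf The flops.} If $d=1$, we flop the six exceptional curves of $A'$ which do not lie over $0\in A$. Then $A'$ becomes $Q_0$ and each copy of $R_0$ is blown up in 3 points of $\Sigma$. If $d=2,3$, we flop four of the six exceptional curves. Then $R_{d-1}$ is blown up in 4 points of $\Sigma$, and $A'$ becomes $Q_1$, because $\Theta$ is a smoothing of the union of the two axes.

By Proposition \ref{prop: models}, $S_d$ is a normal sum of the pairs which define $X_d$. By Proposition \ref{prop: gluing}, it is diffeomorphic to $X_d$.
\endproof

\begin{corollary}
Every minimal surface with $K^2=p_g=1$ and $q=0$ is diffeomorphic to $X_1$. For $d=2,3$, every minimal Todorov surface with $K^2=d$ and without 2-torsion in its Picard group is diffeomorphic to $X_d$.
\end{corollary}
\proof
Each of these classes of surfaces forms an irreducible family, by \cite{Ca} and \cite{Mo}. The surface $S_d$ is a simply connected Todorov surface, so it belongs to that family.
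\endproof

\section{The cases $d=4,5$}
Throughout this section $P$ is either $P_1$ or $P_2$, and $m$ is 2 or 3 accordingly. We first replace $Q_2$ by a bundle with finite monodromy, and then we construct the complex structure.

\subsection{Changing the monodromy}\label{subsec: monodromy}
Let $T^\circ$ be the complement of a small open disc around $0\in T^2$. We fix a properly embedded arc $\delta\subset T^\circ$ which meets $\ell_1$ once and is disjoint from the support of $\tau_2$. We write $X(\phi_1,\phi_2):=P\#_FQ(\phi_1,\phi_2)$. This manifold is the union of the exterior of $F$ in $P$ and of a $T^\circ$-bundle over $F$.

\begin{proposition}\label{prop: move}
If $\phi_1(\delta)=\tau_1(\delta)$, then $X(\phi_1,\phi_2)\simeq X(\phi_1,\tau_1^k\phi_2)$ for every $k\in\Z$. The same holds with the roles of $\phi_1$ and $\phi_2$ exchanged.
\end{proposition}
\proof
Let $\gamma\subset F$ be a parallel copy of $\beta_2$. Replacing $\phi_2$ by $\tau_1^k\phi_2$ amounts to cutting along $\gamma\times T^\circ$ and regluing by $\tau_1^k$. This is the surgery of Proposition \ref{prop: fishtail} on the torus $T=\gamma\times\ell_1$ in the direction $\ell_1$, cf.\ \cite{ADK}. So we need a disc bounded by $\ell_1$, with self intersection $\pm1$ relative to the framing given by the normal to $\ell_1$ in the fiber.

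By Proposition \ref{prop: gluing} we are free to choose the gluing map. We choose it so that the two circles $\alpha_1\times\partial\delta$ bound the two discs of Proposition \ref{prop: discs}.

{\bf A pair of pants.} Transport $\delta$ once around $\alpha_1$. It comes back as $\tau_1(\delta)$, which agrees with $\delta$ outside an annulus around $\ell_1$. We close up the resulting strip over a short arc of $\alpha_1$ as follows.

Let $(s,\psi)\in[-1,1]\times S^1$ be coordinates on the annulus, with $\ell_1=\{s=0\}$ and $\delta=\{\psi=0\}$. Let $(r,h)$ be coordinates on $F$ near the short arc, with $\alpha_1=\{h=0\}$. On the boundary of the square $|s|,|r|\leq1$, $h=0$, the strip prescribes a function $\psi$. It vanishes on three sides and winds once on the fourth.

In the $(s,r,h)$-space, remove a small central disc from this square and attach a thin tube around the half axis $s=r=0$, $h>0$. Extend $\psi$ to this surface so that on the tube it is, up to sign, the angular coordinate of the $(s,r)$-plane. Take the graph of $\psi$, and let the radius of the tube decrease to zero and then remain zero as $h$ grows. The graph is still smoothly embedded, because on the tube it is parametrized by $(h,\psi)$. Together with the strip it forms a pair of pants $\Pi_+$. Its boundary consists of $\alpha_1\times\partial\delta$ and of a copy of $\ell_1$. Using the half axis $h<0$ we obtain another pair of pants $\Pi_-$.

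{\bf Its self intersection.} We frame $\alpha_1\times\partial\delta$ by the normal to $\delta$ in the fiber, which is the product framing, and we frame $\ell_1$ by $\partial_s$. The normal to the arcs in the fibers, continued by $\partial_\psi$ on the graph, is nowhere tangent to $\Pi_+$ as long as the radius of the tube is positive.

Along the tube the normal bundle of $\Pi_+$ is trivialized by $\partial_s,\partial_r$. In this trivialization $\partial_\psi$ is a non zero multiple of the angular vector field of the $(s,r)$-plane, so it turns once with respect to $\partial_s$. Hence the relative self intersection of $\Pi_+$ is $\pm1$. The reflection $h\mapsto-h$ of the bundle over an annular neighborhood of $\alpha_1$ reverses the orientation, preserves the framings and exchanges $\Pi_+$ and $\Pi_-$. So one of the two, say $\Pi$, has relative self intersection $+1$.

{\bf The disc.} Capping $\alpha_1\times\partial\delta$ with the two discs in $P$ turns $\Pi$ into an embedded disc bounded by $\ell_1$, of relative self intersection $1-1-1=-1$. The complement of $\alpha_1\cup\beta_1\cup\beta_2$ in $F$ is connected, and the bundle is trivialized over it. So we can prolong this disc by the product of $\ell_1$ with an arc until it reaches the boundary of a neighborhood of $T$. Now Proposition \ref{prop: fishtail} applies.
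\endproof

\begin{corollary}\label{cor: order six}
Let $\widetilde F\ra F$ be a connected unramified cover with group $\mu_6$, and let $J$ be the elliptic curve with automorphism group $\mu_6$. Then $P\#_FQ_2$ is diffeomorphic to the normal sum of $P$ and $(\widetilde F\times J)/\mu_6$ along the zero section.
\end{corollary}
\proof
Since $\tau_1\tau_2(\delta)=\tau_1(\delta)$, two applications of Proposition \ref{prop: move} give
$$X(\tau_1,\tau_2)\simeq X(\tau_1,\tau_1\tau_2)\simeq X(\mathrm{id},\tau_1\tau_2).$$
The class of $\tau_1\tau_2$ has order 6 in $SL_2(\Z)$, and all subgroups of order 6 of $SL_2(\Z)$ are conjugate. Moreover the mapping class group of $F$ is transitive on the surjections $H_1(F,\Z)\ra\Z/6\Z$. So $Q(\mathrm{id},\tau_1\tau_2)$ is diffeomorphic to $(\widetilde F\times J)/\mu_6$, compatibly with the zero sections.
\endproof

\subsection{The complex structure}\label{subsec: holomorphic}
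We choose a complex structure on $P$ for which $F$ is locally a fiber of multiplicity 6, and we modify $P$ near this fiber.

\begin{proposition}\label{prop: multiple}
The pair $(P,F)$ has a projective model with the following properties:
\begin{itemize}
\item the group $\mu_m$ acts faithfully on $P$ and fixes $F$ pointwise;
\item near $F$ there is a $\mu_m$-invariant holomorphic function $\varphi$ with divisor $6F$;
\item the line bundle $\mathcal O_F(F)$ has order exactly 6.
\end{itemize}
\end{proposition}
\proof
Let $f_3=u_0^3+u_1^3$ and $f_2=u_0u_1$. In \eqref{eq: R} we take $a=f_3^2+f_2^3$ and $b=f_2^{3-m}$. The form $a$ has simple roots and is prime to $f_2f_3$. Let $q$ be a quadratic factor of $a$. We blow up the two points $w_1,w_2\in\Sigma$ where $q=z=0$ and the two points $p_1,p_2\in\Sigma$ where $f_2=0$, $z=f_3$. The group $\mu_m$ acts by multiplication on $t$, and we put
$$\varphi:=\frac{t^6}{q^3(z-f_3)^2}.$$
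This function is invariant. On $\Sigma$ its denominator vanishes only at the four blown up points.

Near $w_k$ the functions $z,t$ are local coordinates. In the chart $t=z\sigma$ of the blow up we have $F=\{\sigma=0\}$ and $a=z^2(1-bz^{m-2}\sigma^m)$. So near $F$ the function $q$ is $z^2$ times a unit. Near $p_k$ the functions $f_2,t$ are local coordinates. In the chart $t=f_2\sigma$ we have $(z-f_3)(z+f_3)=f_2^3(1+\sigma^m)$. So near $F$ the function $z-f_3$ is $f_2^3$ times a unit. In both cases $\varphi$ is $\sigma^6$ times a unit.

Finally $\mathcal O_F(F)$ has class $2K_F-w_1-w_2-p_1-p_2=\eta_2+\eta_3$, where
$$\eta_2:=K_F-w_1-w_2,\qquad \eta_3:=K_F-p_1-p_2.$$
The divisors of $q$ and of $z-f_3$ on $F$ show that $2\eta_2=3\eta_3=0$. Neither class is zero, since neither $w_1+w_2$ nor $p_1+p_2$ is a fiber of the hyperelliptic map.
\endproof

\begin{proposition}\label{prop: complex}
The manifold $P\#_FQ_2$ admits a complex structure.
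\end{proposition}
\proof
{\bf A neighborhood of $F$.} We use the model of Proposition \ref{prop: multiple}. After multiplying $\varphi$ by a large constant, it defines a proper map from a small invariant neighborhood $U$ of $F$ onto the unit disc $\Delta$. Let $\widetilde U$ be the normalization of the cover $s^6=\varphi$. It is an unramified $\mu_6$-cover of $U$, and $s:\widetilde U\ra\Delta$ is a proper submersion. Its central fiber $\widetilde F$ is connected, because $\mathcal O_F(F)$ has order 6.

The action of $\mu_m$ lifts to an action on $\widetilde U$ which fixes $\widetilde F$ pointwise, multiplies $s$ by the $m$-th roots of unity, and commutes with the deck group $\mu_6$. So $V:=\widetilde U/\mu_m$ is smooth, $v:=s^m$ is a proper submersion $V\ra\Delta$, and $\widetilde U$ is the base change of $V$ by $s\mapsto s^m$. The deck group acts on $V$, with $\xi\in\mu_6$ multiplying $v$ by $\xi^m$. This action is free on $\widetilde F$, hence on $V$ if $U$ is small enough.

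{\bf The modification.} Let $\xi\in\mu_6$ act on the curve $y^2=x^3+c$ by $(x,y)\mapsto(\xi^2x,\xi^3y)$. Put $h=x$ if $m=2$ and $h=y$ if $m=3$. In both cases $h$ has degree $m$ and is multiplied by $\xi^m$. For $c\neq0$ small, the open set $M:=\{|h|<1\}$ is the complement in $J$ of an invariant closed disc around the origin. On the part $1/2<|h|<1$ of $M$ there is a unique $m$-th root $s$ of $h$ close to $y/x$. It maps this part isomorphically onto an annulus, and $\xi$ multiplies it by $\xi$.

Consider the fiber product of $v$ and $h$, and put
$$U':=(V\times_\Delta M)/\mu_6.$$
This is a smooth complex surface, since $v$ is a submersion and the action is free. By means of $s$, the parts of $U$ and of $U'$ where $1/2<|v|<1$ are isomorphic. We remove from $P$ the part of $U$ where $|v|\leq1/2$ and glue in $U'$. The result is a compact complex surface $S$.

{\bf The diffeomorphism type.} Radial transport for an invariant connection gives a $\mu_6$-equivariant diffeomorphism $V\simeq\widetilde F\times\Delta$ over $\Delta$. It identifies $U$ with the disc bundle $(\widetilde F\times\Delta)/\mu_6$. It also identifies $U'$ with $(\widetilde F\times M)/\mu_6$, which is the exterior of the zero section in $(\widetilde F\times J)/\mu_6$. The gluing is a map of bundles over $F$. So $S$ is a normal sum of $P$ and $(\widetilde F\times J)/\mu_6$, and Corollary \ref{cor: order six} concludes the proof.
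\endproof

\begin{corollary}\label{cor: 45}
For $d=4,5$ the manifold $X_d$ is diffeomorphic to a minimal projective surface of general type with $p_g=1$, $q=0$ and $K^2=d$.
\end{corollary}
\proof
The surface $S$ of Proposition \ref{prop: complex} is simply connected, with $b_2^+=3$ and $c_1^2=d>0$. So $q=0$, $p_g=1$, and $S$ is projective of general type by the classification of surfaces \cite{BHPV}.

By \cite{Us}, a symplectic sum along a surface of positive genus is minimal if no summand is a sphere bundle and no summand contains a symplectic $(-1)$-sphere disjoint from that surface. The manifold $Q_2$ is aspherical. On $P$ choose a K\"ahler form $\omega$ with $K_P\cdot\omega<0$. The class $e$ of a symplectic $(-1)$-sphere is then effective by Riemann--Roch. The class $K_P+F$ is nef, being the pull back of a fiber of the conic bundle $R_1$ or of $-K_{R_2}$. Hence $eF=e(K_P+F)+1\geq1$. So $X_d$ is symplectically minimal. By \cite{Li} it contains no smoothly embedded sphere of square $-1$, and therefore $S$ is minimal.
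\endproof

\end{document}
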